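\documentclass{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\PT{{\mathcal P}}
\def\ve{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Couplings and Pitman transforms on the circle]{Couplings and Pitman transforms for non-colliding Brownian motions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each conjugacy class of the unitary group defines a Markov kernel which commutes with the semigroup of $n$ non-colliding Brownian motions on the circle. For the class of a complex reflection, Metcalfe, O'Connell and Warren realised this relation by a coupling in which one copy of the process is a deterministic, non-anticipating function of the other. We construct such a coupling for all the remaining classes. We also obtain the non-colliding process from unconditioned Brownian motion, for every $n$, by Pitman transforms and a time inversion. Bougerol and Defosseux proved this for $n=2$ and posed the general case as a problem.
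\end{abstract}

\maketitle

\section{Introduction}

A commutation relation between Markov kernels is an identity in law, and one may look for a transformation of paths which explains it. For non-colliding Brownian motions on the line, transformations of this kind come from the RSK algorithm or, equivalently, from Pitman transforms \cite{bbo,bj,oy}. Metcalfe, O'Connell and Warren \cite{mow} began the corresponding theory on the circle. They coupled two copies of the non-colliding process so that the copies interlace and one is a function of the other.

Their result is restricted in two ways. It treats the kernels attached to complex reflections, whereas there is a commuting kernel for every conjugacy class of $U(n)$. Also, its input is already a conditioned process, whereas on the line one can start from independent Brownian motions. Theorem~\ref{A} below removes the first restriction. Theorem~\ref{B} constructs the conditioned process from an unconditioned one.

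We first fix notation. Let $n\ge2$ and set
$$H=\Big\{x\in\R^n:\sum x_i=0\Big\},\qquad A=\{x\in H:\ x_1<\cdots<x_n<x_1+2\pi\}.$$
The closure $\bar A$ is a fundamental domain for the affine Weyl group $W=S_n\ltimes2\pi(\Z^n\cap H)$. It parametrises the conjugacy classes of $SU(n)$ through the diagonal matrices $e^{ix}$. The function $h(x)=\prod_{i<j}2\sin((x_j-x_i)/2)$ is positive on $A$, and $\frac12\Delta h=\lambda_0h$ for a constant $\lambda_0$. An {\em $h$-Brownian motion} is a solution of
\begin{equation}\label{X}
dX=dB+\nabla\log h(X)\,dt,
\end{equation}
where $B$ is a standard Brownian motion in $H$. Its transition density is
$$Q_t(x,x')=e^{-\lambda_0t}\frac{h(x')}{h(x)}Q^0_t(x,x'),$$
where $Q^0_t$ is the Dirichlet heat kernel of $A$, and it is reversible with respect to $\mu(dx)\propto h(x)^2dx$. It is the conjugacy class of a Brownian motion in $SU(n)$. It can therefore be started anywhere in $\bar A$, its law is continuous in the starting point, and it lies in $A$ at all positive times. Adding an independent Brownian motion in the direction $(1,\ldots,1)$ gives $n$ non-colliding Brownian motions on the circle \cite{hw}. That component plays no part in our constructions and we leave it out.

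Every conjugacy class of $U(n)$ is a scalar multiple of the class of $e^{ia}$, for some $a\in H$ with $|a_i-a_j|<2\pi$ for all $i,j$. The scalar only rotates the circle. Let $M$ be Haar distributed on $U(n)$, and let $p_a(y,dx)$ be the law of the class of $e^{iy}Me^{ia}M^*$. This kernel commutes with $Q_t$. Define the {\em rank} of $a$ to be $n$ minus the largest multiplicity among $a_1,\ldots,a_n$. Rank zero gives the identity kernel, and rank one is the case of \cite[Propositions 4.3 and 4.4]{mow}.

Suppose that $a$ has rank at least two. We will see that the diagonal of $M\,\mathrm{diag}(a)M^*$ has a continuous density $\psi_a$ on $H$. Put
\begin{equation}\label{J}
J_a(x,y)=\frac1{j(a)}\sum_{w\in W}\sgn(w)\,\psi_a(wx-y),\qquad
j(a)=\prod_{a_i>a_k}\frac{\sin((a_i-a_k)/2)}{(a_i-a_k)/2},
\end{equation}
and
$$v_a=(\nabla_x+\nabla_y)\log J_a .$$
More precisely, $v_a(x,y)$ is the gradient at $u=0$ of $\log J_a(x+u,y+u)$ when this exists, and is zero otherwise.

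\begin{thm}\label{A}
Let $a$ have rank at least two. Let $\kappa$ be a probability measure on $A$ with $\int h^{-1}d\kappa<\infty$, for example a point mass or $\mu$. Let $(X(0),Y(0))$ have law $\kappa(dy)p_a(y,dx)$ and be independent of $B$, and let $X$ solve (\ref{X}). Then the equation
\begin{equation}\label{Y}
Y(t)-Y(0)=X(t)-X(0)+\int_0^tv_a(X(s),Y(s))\,ds
\end{equation}
has a pathwise unique solution such that $Y(t)\in A$ and $J_a(X(t),Y(t))>0$ for all $t$. The variable $Y(t)$ is a function of $Y(0)$ and $(X(s),s\le t)$. Moreover:
\begin{enumerate}
\item[(i)] $Y$ is an $h$-Brownian motion, and the conditional law of $X(t)$ given $(Y(s),s\le t)$ is $p_a(Y(t),\cdot)$.
\item[(ii)] If $\kappa=\mu$, then $(Y(T-t),X(T-t))_{t\le T}$ is the coupling associated with $-a$. In particular $(X(t),t\le T)$ can be recovered from $X(T)$ and $(Y(t),t\le T)$.
\end{enumerate}
\end{thm}

Together with \cite{mow}, this covers every conjugacy class. We also show that no other drift gives a coupling with these properties (Proposition~\ref{forced}).

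The form of the drift is that of O'Connell's stochastic B\"acklund transformations \cite{oc}, worked out there for explicit kernels of two-particle Toda and Calogero--Moser systems. Budway, Pal and Shkolnikov \cite{bps} relate intertwinings to wave equations for general regular, positive kernels. Their couplings follow Diaconis and Fill \cite{df} and use a second, independent noise. The difficulty here is that $J_a$ is only piecewise polynomial, so that $v_a$ is unbounded and can be discontinuous, while the noise acting on $(X,Y)$ is degenerate.

We turn to the second restriction. For a continuous path $\eta$ in $H$ with $\eta(0)=0$, define its {\em gaps} by
$$g_i\eta(t)=\eta_{i+1}(t)-\eta_i(t)\quad(1\le i\le n),\qquad\text{where }\ \eta_{n+1}(t)=\eta_1(t)+2\pi t.$$
Thus the particles live on a circle whose length at time $t$ is $2\pi t$. Let $\bar\alpha_i={\bf e}_{i+1}-{\bf e}_i$, where the ${\bf e}_i$ are the standard basis vectors, indexed modulo $n$. The Pitman transforms are
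$$\PT_i\eta(t)=\eta(t)-\Big(\inf_{s\le t}g_i\eta(s)\Big)\bar\alpha_i .$$

\begin{thm}\label{B}
Let $y\in\bar A$ and $\eta(t)=B(t)+ty$. There is a continuous process $Z$, adapted to the filtration of $\eta$ and with $Z(0)=0$, such that $(tZ(1/t),t>0)$ is an $h$-Brownian motion started from $y$, and the following hold almost surely.
\begin{enumerate}
\item[(i)] Let $i_1,i_2,\ldots$ be any sequence in which each of $1,\ldots,n$ occurs infinitely often, and put $\eta^k=\PT_{i_k}\cdots\PT_{i_1}\eta$. If $0<s<T$, then $\eta^k-Z$ is constant on $[s,T]$ for all large $k$. In particular,
\begin{equation}\label{Z}
Z(t)=\lim_{s\downarrow0}\lim_{k\to\infty}\big(\eta^k(t)-\eta^k(s)\big),\qquad t>0.
\end{equation}
\item[(ii)] If $i_k\equiv k \pmod n$, then as $k\to\infty$, uniformly for bounded $t\ge0$,
$$\Big(g_{i_k}\eta^{k-1}(t)-\inf_{s\le t}g_{i_k}\eta^{k-1}(s)\Big)-g_{i_k}Z(t)\longrightarrow0 .$$
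\end{enumerate}
\end{thm}

For $n=2$, part (ii) is the main theorem of Bougerol and Defosseux \cite{bd}, who also showed that $\eta^k$ itself does not converge. Their proof approximates the affine Weyl group by dihedral groups, and in \cite[\S1.6]{bd} they ask about $n\ge3$. A converse for $n=2$ is given in \cite{dh}. For random walks, a Pitman theorem for Kac--Moody algebras is due to Lecouvey, Lesigne and Peign\'e \cite{llp}. Defosseux \cite{d16,d21} found the scaling limits of such walks in the affine case, and suggested them as a route to a Brownian theorem. We follow that route. The obstacle is the exchange of the scaling limit with the limit $k\to\infty$. We overcome it in Proposition~\ref{key}, by combining a reflection argument with Kashiwara's involution.

Section 2 describes the kernels $p_a$, and Section 3 contains the proof of Theorem~\ref{A}. In Section 4 we study random walks, from which Theorem~\ref{B} is deduced in Section 5.

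\section{Markov kernels for conjugacy classes of higher rank}

In this section and the next, $a$ has rank at least two. We write
$$J=J_a,\quad v=v_a,\quad E=A\times A,\quad D=\nabla_x+\nabla_y,\quad\Box=\Delta_x-\Delta_y.$$
The first proposition collects known facts. Part (c) is a case of the wrapping formula of Dooley and Wildberger \cite{dw}; see \cite{ft} for a formula without signs.

\begin{prop}\label{kernel}
The density $\psi_a$ exists and is continuous, and the following hold.
\begin{enumerate}
\item[(a)] $J$ is continuous and vanishes on $\partial E$. Near $\bar E$, it is polynomial on each cell of a finite arrangement of hyperplanes $\{\ell=0\}$, where each affine function $\ell$ satisfies $|\nabla_x\ell|=|\nabla_y\ell|$. In particular, near $\bar E$ it is Lipschitz and its second derivatives are finite measures.
\item[(b)] $\Box J=0$ in the sense of distributions, and $J_{-a}(y,x)=J_a(x,y)$.
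\item[(c)] For $y\in A$ we have $p_a(y,dx)=h(x)J(x,y)\,dx/h(y)$. In particular $J\ge0$ on $\bar E$.
\end{enumerate}
\end{prop}

\begin{proof}
For a set $S$ of vectors ${\bf e}_j-{\bf e}_i$ with $i<j$, let $T_S$ be the image of Lebesgue measure on $\R_+^S$ under $t\mapsto\sum_{\alpha\in S}t_\alpha\alpha$. Suppose that $S$ spans $H$ after the removal of any one element. Then $T_S$ has a continuous density, which is polynomial on the cells cut out by the hyperplanes spanned by subsets of $S$; see \cite{dp}.

By the formula of Guillemin, Lerman and Sternberg \cite{gls}, the law of the diagonal of $M\,\mathrm{diag}(a)M^*$ is a linear combination of the measures $\delta_{a'}*T_{S(a')}$. Here $a'$ runs over the rearrangements of $a$, and $S(a')=\{{\bf e}_j-{\bf e}_i:i<j,\ a'_i\ne a'_j\}$. This is the edge set of a complete multipartite graph on $n$ vertices. As the rank is at least two, the graph is connected and is not a star, so each edge lies on a cycle of length three or four. The spanning condition therefore holds, and $\psi_a$ is continuous and piecewise polynomial.

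Since $\psi_a$ has compact support, the sum (\ref{J}) is locally finite. Since $\psi_a$ is symmetric, $\psi_a(wx-y)=\psi_a(x-w^{-1}y)$. Thus $J$ is $W$-anti-invariant in each variable, and vanishes on $\partial E$. The rest of (a) and (b) holds term by term, because $w$ is an isometry and $\psi_{-a}(u)=\psi_a(-u)$.

Let $\chi$ be an irreducible character of $SU(n)$, regarded as a function on $H$. By Weyl's formula, $h\chi$ is $W$-anti-invariant and is a linear combination of the functions $e^{i\langle\sigma\nu,x\rangle}$, $\sigma\in S_n$, for a single $\nu$. By Kirillov's formula, $\int e^{i\langle\sigma\nu,u\rangle}\psi_a(u)du=j(a)\chi(a)/\chi(0)$. Hence
$$\int_AJ(x,y)(h\chi)(x)\,dx=\frac1{j(a)}\int_H\psi_a(x-y)(h\chi)(x)\,dx=\frac{\chi(a)}{\chi(0)}(h\chi)(y).$$
The right side equals $h(y)\,p_a\chi(y)$. The characters determine measures on $\bar A$, so (c) follows.
\end{proof}

Call one of the functions $\ell$ in (a) {\em transversal} if $D\ell\ne0$. The drift can jump only across transversal hyperplanes.

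\begin{lem}\label{lip}
For each $\epsilon>0$ there is a constant $C$ such that, for all $z,z'\in E\cap\{J\ge\epsilon\}$, we have $|v(z)|\le C$ and
$$|v(z)-v(z')|\le C|z-z'|+C\sum_{\ell\ \mathrm{transversal}}{\bf1}\{\ell(z)\ell(z')\le0\}.$$
\end{lem}

\begin{proof}
The first bound holds because $J$ is Lipschitz. For the second, we may then assume that the segment $[z,z']$ meets no transversal hyperplane. Any closed cell containing a point $z''$ of the segment also contains $z''+(u,u)$ for all small $u\in H$. So $DJ(z'')$ exists, and equals $DP(z'')$ where $P$ is the polynomial of any such cell. It follows that $DJ$ is Lipschitz along the segment, with a constant independent of the segment. Since $v=DJ/J$, this is enough.
\end{proof}

The next lemma will keep the process away from the zeros of $J$. Put
$$N=|\nabla_xJ|^2-|\nabla_yJ|^2,\qquad E_R=\{z\in E:\ e^{-2R}\le J(z)\le e^{-R}\}.$$

\begin{lem}\label{null}
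Let $\phi$ be continuous on $\bar E$ and vanish on $\partial E$. As $R\to\infty$,
$$\int_{E_R}\frac{|\nabla J|^2}J=O(R),\qquad\int_{E_R}\frac{|\phi N|}J=o(R).$$
\end{lem}

\begin{proof}
Choose orthonormal coordinates on $H\times H$, and let $L$ be a line parallel to the $k$th axis. On $L\cap E$ the function $J$ has a bounded number of intervals of monotonicity. Therefore
\begin{equation}\label{line}
\int_{L\cap E_R}\frac{|\partial_kJ|}J\le CR .
\end{equation}
Integrating over $L$ and summing over $k$ gives the first estimate, since $\nabla J$ is bounded.

We have $|N|\le|N|^{1/2}\sum_k|\partial_kJ|$. By (\ref{line}) and bounded convergence, the second estimate will follow if, for almost every $L$, the essential supremum of $|\phi||N|^{1/2}$ on $L\cap E_R$ tends to zero.

Let $K\subset\bar E$ be a closed cell, with polynomial $P\ge0$, and compute $N$ on $K$ from $P$. Almost every $L$ misses the faces of $K$ of codimension two or more. Let $z$ be a zero of $P$ in $L\cap K$. If $z$ is interior to $K$, then $\nabla P(z)=0$. If $z$ is interior to a facet contained in $\{\ell=0\}$, then $\nabla P(z)$ is parallel to $\nabla\ell$, so $N(z)=0$. Otherwise $z\in\partial E$ and $\phi(z)=0$. Thus the continuous function $|\phi||N|^{1/2}$ vanishes at all zeros of $P$ in the compact set $L\cap K$. Its supremum over $L\cap K\cap\{P\le e^{-R}\}$ therefore tends to zero.
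\end{proof}

\section{Couplings of non-colliding Brownian motions}

By a {\em solution} we mean a continuous process $\xi=(X,Y)$ in $E\cap\{J>0\}$ which satisfies (\ref{X}) and (\ref{Y}), and is adapted to a filtration in which $B$ is a Brownian motion. We prove uniqueness by an occupation time argument, in the spirit of Le Gall \cite{lg}.

\begin{lem}\label{unique}
Two solutions with the same filtration, Brownian motion and initial value coincide.
\end{lem}

\begin{proof}
The first components agree, so write $\xi=(X,Y)$ and $\xi'=(X,Y')$. Let $\tau$ be the minimum of $T$ and the first time at which $J(\xi)\wedge J(\xi')\le\epsilon$. For transversal $\ell$, put $U=\ell(\xi)$, $U'=\ell(\xi')$ and $U_\theta=(1-\theta)U+\theta U'$, where $0\le\theta\le1$. Up to time $\tau$, the process $U_\theta$ has bounded drift and martingale part $D\ell\cdot B$. Tanaka's formula and the occupation formula give
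$$\E\int_0^\tau{\bf1}\{|U_\theta|<\delta\}\,dt\le C\delta,$$
uniformly in $\theta$ and $\delta$. In particular $UU'\neq0$ for almost all $t\le\tau$. Integrate over $\theta$, divide by $2\delta$, and let $\delta\to0$. By Fatou's lemma,
$$\E\int_0^\tau\frac{{\bf1}\{UU'<0\}}{|U-U'|}\,dt<\infty .$$
As $|U-U'|\le C|Y-Y'|$, Lemma~\ref{lip} now gives $|v(\xi)-v(\xi')|\le K(t)|Y-Y'|$ for a process $K$ with $\int_0^\tau K\,dt<\infty$ almost surely. By Gronwall's lemma, $Y=Y'$ on $[0,\tau]$. Let $\epsilon\to0$ and $T\to\infty$.
\end{proof}

For existence we use the superposition principle \cite[Theorem 2.5]{tr}. It concerns a weakly continuous curve $(\nu_t)_{t\le T}$ of probability measures on a Euclidean space, which solves the forward equation of a diffusion operator whose coefficients are Borel and integrable for $\nu_t\,dt$. It states that the martingale problem for this operator has a solution with continuous paths and marginals $\nu_t$.

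Call $\kappa$ {\em admissible} if $\int h^{-1}d\kappa<\infty$, and write $\kappa\Lambda$ for the measure $\kappa(dy)p_a(y,dx)$.

\begin{prop}\label{exist}
For admissible $\kappa$ and $T>0$, there is a solution on $[0,T]$ whose law at each time $t$ is $\nu_t=(\kappa Q_t)\Lambda$. Each $\kappa Q_t$ is admissible.
\end{prop}

\begin{proof}
For $t>0$ the density of $\nu_t$ on $E$ is $\phi_tJ$, where
$$\phi_t(x,y)=h(x)u_t(y),\qquad u_t(y)=e^{-\lambda_0t}\int Q_t^0(y',y)\frac{\kappa(dy')}{h(y')} .$$
By the method of images, $\phi_t$ is smooth on $\bar E$ and vanishes on $\partial E$. It satisfies $\partial_t\phi=-\frac12\Box\phi$. Moreover $\int_Au_t\le e^{-\lambda_0t}\int h^{-1}d\kappa$. This shows that $\kappa Q_t$ is admissible. It also shows that the coefficients of
$$\G=\tfrac12D\cdot D+\nabla\log h(x)\cdot D+v\cdot\nabla_y$$
are integrable for $\nu_t\,dt$, since $vJ=DJ$ almost everywhere on $E$.

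For smooth $F$, integrating the term $\phi\,DJ\cdot\nabla_yF$ by parts gives
\begin{align*}
\int_E\phi J\,\G F&=\int_EJ\big(\tfrac12\phi\,\Box F+\nabla_x\phi\cdot\nabla_xF-\nabla_y\phi\cdot\nabla_yF\big)\\
&=\tfrac12\int_EJ\,\Box(\phi F)+\int_EJF\,\partial_t\phi .
\end{align*}
Since $J$ vanishes on $\partial E$, we have $\int_EJ\,\Box f=\int_E(\nabla_yJ\cdot\nabla_yf-\nabla_xJ\cdot\nabla_xf)$ for smooth $f$. The right side is zero for $f\in C_c^\infty(E)$, hence for all $f\in H^1_0(E)$, and in particular for $f=\phi F$. So $(\nu_t)$ solves the forward equation for $\G$. It is weakly continuous on $[0,T]$, because $p_a(y,\cdot)$ is weakly continuous in $y$.

The superposition principle provides a continuous process $\xi=(X,Y)$ in $\bar E$ with these marginals. Applying the martingale problem to linear and quadratic functions shows that it satisfies (\ref{X}) and (\ref{Y}) for some Brownian motion $B$. Almost surely $J(\xi(0))>0$. It remains to prove that $J(\xi)$ has no zero in $[t_0,T]$, for each $t_0>0$.

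Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\Phi(r)=\chi(-R^{-1}\log r)$ for $r>0$, and $\Phi(r)=1$ for $r\le0$. Then $|r\Phi'|\le C/R$ and $|r^2\Phi''+r\Phi'|\le C/R^2$. Let $J^\delta$ be a mollification of $J$, and $f=\Phi(J^\delta)$. By Doob's inequality,
$$\E\sup_{[t_0,T]}f(\xi)\le\int f\,d\nu_{t_0}+\int_{t_0}^T\!\!\int|\G f|\,d\nu_t\,dt+2\Big(\int_{t_0}^T\!\!\int|Df|^2d\nu_t\,dt\Big)^{1/2}.$$
Let $\delta\to0$. The second derivatives of $J^\delta$ are bounded in $L^1(E)$, so the term $\frac12\Phi'(J^\delta)D\cdot DJ^\delta$ of $\G f$ contributes at most $C/R$ in the limit. After multiplication by $\phi_tJ$, the other terms converge boundedly almost everywhere. Because $DJ\cdot\nabla_yJ=\frac12(|DJ|^2-N)$, their limit is $\phi_tJ$ times
$$\Phi'(J)\Big(\nabla\log h(x)\cdot DJ-\frac N{2J}\Big)+\frac12\Big(\Phi''(J)+\frac{\Phi'(J)}J\Big)|DJ|^2 .$$
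Put $\bar\phi=\sup_{t_0\le t\le T}\phi_t$ and $I_R=R^{-2}\int_{E_R}|\nabla J|^2/J$. The probability that $J(\xi)$ has a zero in $[t_0,T]$ is thus at most
$$\nu_{t_0}(J\le e^{-R})+\frac CR+\frac CR\int_{E_R}\frac{\bar\phi|N|}J+CI_R+CI_R^{1/2}.$$
By Lemma~\ref{null}, this tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply the Yamada--Watanabe theorem, in the form given in \cite{ku}, to Lemma~\ref{unique} and Proposition~\ref{exist}. For admissible $\kappa$, a solution with initial law $\kappa\Lambda$ exists for all time. It is unique in law and is a non-anticipating function of $\xi(0)$ and $B$. Its law at time $t$ is $(\kappa Q_t)\Lambda$. Since $B$ is adapted to $X$, the first assertions follow.

For (i) we argue as in Rogers and Pitman \cite{rp}. Let $f$ be positive and bounded, and change measure by a density proportional to $f(Y(t))$. Then $\xi(t+\cdot)$ is a solution with initial law $\kappa'\Lambda$, where $\kappa'\propto f\cdot(\kappa Q_t)$ is admissible. Repeating this at times $t_1<\cdots<t_k$, we obtain, for bounded $F$,
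$$\E\big[f_1(Y(t_1))\cdots f_k(Y(t_k))F(X(t_k))\big]=\kappa Q_{t_1}f_1Q_{t_2-t_1}f_2\cdots Q_{t_k-t_{k-1}}(f_k\,p_aF).$$
This is (i).

Now take $\kappa=\mu$. The path $(\xi(s),s\ge t)$ is a function of $\xi(t)$ and the increments of $B$ after time $t$. So the conditional law of $(Y(s),s\le t)$, given this path, depends only on $\xi(t)$. By (i), it depends only on $Y(t)$. As $Q_t$ is reversible, $Y(T-\cdot)$ is an $h$-Brownian motion in the filtration of $\xi(T-\cdot)$. By Proposition~\ref{kernel},
$$\mu(dy)p_a(y,dx)=\mu(dx)p_{-a}(x,dy),\qquad v_{-a}(y,x)=v_a(x,y).$$
Reading (\ref{Y}) backwards from time $T$ therefore gives the same equation for $-a$, with the two components exchanged and with the required initial law. This proves (ii).
\end{proof}

We end the section by showing that the drift is forced.

\begin{prop}\label{forced}
Let $\xi=(X,Y)$ be a continuous process on $[0,T]$ with law $\pi=\mu\Lambda$ at each time. Suppose that $X$ is an $h$-Brownian motion in the filtration of $\xi$, and that $Y(T-\cdot)$ is one in the filtration of $\xi(T-\cdot)$. If $d(Y-X)=c(\xi)\,dt$ with $c\in L^1(\pi)$, then $c=v$ almost everywhere for $\pi$.
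\end{prop}

\begin{proof}
Let $F\in C_c^\infty(E)$. The backward It\^o integral of $F(\xi)$ against $Y$, minus its forward integral against $X$, equals $\int_0^T(DF+Fc)(\xi)\,dt$. Taking expectations,
$$-\int F\,\big(\nabla\log h(x)+\nabla\log h(y)\big)\,d\pi=\int(DF+Fc)\,d\pi .$$
The density of $\pi$ is proportional to $h(x)h(y)J$, so integration by parts gives $cJ=DJ$ almost everywhere.
\end{proof}

\section{Random walks and Littelmann paths}

We work with the affine Lie algebra $\widehat{\mathfrak{sl}}_n$. Its simple roots are $\alpha_1,\ldots,\alpha_n$, and its Weyl group $W$ now acts linearly on weights. For a weight $\lambda$ write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, and let $\bar\lambda\in H$ be the vector whose consecutive differences are $\lambda_1,\ldots,\lambda_{n-1}$. This agrees with the notation $\bar\alpha_i$ of Section 1. Fix a weight $\rho$ with $\rho_i=1$ for all $i$.

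We need three standard descriptions of crystals.

\smallskip
{\em The crystal $\B(\infty)$} \cite[\S8]{k95}. This is a countable set with a weight map $\wt$ into $-\sum\Z_+\alpha_i$, and operators $e_i$ and $f_i$ which raise and lower weights by $\alpha_i$. It is generated under the $f_i$ by its unique element of weight zero. Its character is $\prod_{\beta>0}(1-e^{-\beta})^{-1}$, where roots are always counted with multiplicity. Put $\ve_i(b)=\max\{c:e_i^cb\ne0\}$ and $e_i^{\max}b=e_i^{\ve_i(b)}b$. There is a weight-preserving involution $b\mapsto b^*$, and we write $\ve_i^*(b)=\ve_i(b^*)$. For dominant integral $\lambda$, the crystal of highest weight $\lambda$ is identified with
$$\B(\lambda)=\{b\in\B(\infty):\ \ve_i^*(b)\le\lambda_i\text{ for all }i\},$$
with the same operators $e_i$ and with weights $\lambda+\wt b$. Along an $i$-string of $\B(\lambda)$ with $L+1$ elements, $\ve_i(b)$ takes the values $0,\ldots,L$, and
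\begin{equation}\label{string}
(\lambda+\wt b)_i=L-2\ve_i(b).
\end{equation}

{\em Paths} \cite{lit,k96}. The crystal $\B(\rho)$ is realised by piecewise linear paths $\pi$ on $[0,1]$, from $0$ to $\rho+\wt b$, with $\sum_i\pi_i(t)=nt$. For a concatenation $\omega$ of $N$ such paths, $\ve_i(\omega)=-\min\omega_i$ is an integer. The operators $e_i$ and $f_i$ act on just one of the $N$ steps. Where defined, their powers are
\begin{equation}\label{ops}
\begin{aligned}
e_i^c\omega(t)&=\omega(t)+\Big(c+\min\omega_i-\inf_{s\le t}\omega_i(s)\Big)^+\alpha_i,\\
f_i^c\omega(t)&=\omega(t)-\Big(c\wedge\big(\inf_{s\ge t}\omega_i(s)-\min\omega_i\big)\Big)\alpha_i .
\end{aligned}
\end{equation}
In particular $e_i^{\max}$ is a Pitman transform, as observed in \cite{bbo}. Each connected component of the set of concatenations contains a unique {\em dominant} path $\zeta$, meaning that $\zeta_i\ge0$ for all $i$. The component is isomorphic to $\B(\zeta(N))$.

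\smallskip
{\em Modules} \cite[\S5]{ks}. The elements of $\B(\infty)$ are the irreducible components of the varieties of nilpotent modules over the preprojective algebra of the cyclic quiver. The generic value of $\dim\soc V$ on $b$ is $\sum_i\ve^*_i(b)$. Let $R_iV$ be the submodule of $V$ obtained by replacing the space at vertex $i$ by the sum of the images of the incoming arrows. For a constructible isomorphism invariant $\varphi$, the generic value of $\varphi(R_iV)$ on $b$ equals the generic value of $\varphi$ on $e_i^{\max}b$.

\smallskip
Modules are used only in the next lemma. Call a word in $1,\ldots,n$ {\em $r$-complete} if it can be cut into $r$ consecutive blocks, each containing every letter.

\begin{lem}\label{F}
There are functions $F_0\ge F_1\ge\cdots$ on $\B(\infty)$, with $F_0=\sum_i\ve_i^*$, such that:
\begin{enumerate}
\item[(a)] $F_{r+1}(b')\le F_r(b)$ whenever $b$ and $b'$ lie on a common $i$-string;
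\item[(b)] $F_0(e_{i_k}^{\max}\cdots e_{i_1}^{\max}b)\le F_r(b)$ whenever $i_1\cdots i_k$ is $r$-complete.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_r(b)$ be the generic value on $b$ of $\dim\soc\rad^rV$, where $\rad V=\bigcap_iR_iV$. The operations $R_i$, $\rad$ and $\soc$ preserve inclusions. From $\rad V\subset R_iV\subset V$ we get
$$F_{r+1}(b)\le F_r(e_i^{\max}b)\le F_r(b).$$
This gives (a), since $e_i^{\max}b'=e_i^{\max}b$. A product of the $R_i$ which contains every letter sends $V$ into $\rad V$. So an $r$-complete product sends $V$ into $\rad^rV$, which gives (b).
\end{proof}

Fix $y\in A$ and a large integer $m$. Constants $C$ will depend only on $n$ and $y$. For $\beta=\sum k_i\alpha_i$ put
$$\beta(y)=\sum_ik_i(y_{i+1}-y_i),\qquad q^\beta=e^{-\beta(y)/m},$$
where $y_{n+1}=y_1+2\pi$. The numbers $q^{-\wt b}$ are summable over $\B(\infty)$. A {\em random element} of $\B(\infty)$, or of $\B(\lambda)$, is one chosen with probabilities proportional to these numbers.

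\begin{lem}\label{moments}
Let $b$ be a random element of $\B(k\rho)$, where $1\le k\le m$. Then
$$\E|\overline{\wt b}|^2\le Ckm,\qquad\E\,\ve_i(b)^2\le Ckm .$$
If $k=1$, the corresponding fourth moments are at most $Cm^2$. In that case, as $m\to\infty$, the mean of $\bar\rho+\overline{\wt b}$ tends to $ny/2\pi$, and its covariance is asymptotic to $mn/2\pi$ times the identity of $H$.
\end{lem}

\begin{proof}
By the Weyl--Kac formula and the denominator identity,
$$\sum_{b\in\B(k\rho)}e^{\wt b}=\prod_{\beta>0}\big(1+e^{-\beta}+\cdots+e^{-k\beta}\big).$$
So $-\wt b$ has the law of $\sum_\beta N_\beta\beta$, where the $N_\beta$ are independent and $\P(N_\beta=j)\propto q^{j\beta}$ for $0\le j\le k$. Imaginary roots project to zero in $H$. Let $\alpha={\bf e}_j-{\bf e}_i$ with $i<j$, and let $\theta=y_j-y_i$. The positive roots projecting to $\alpha$ have $\beta(y)=\theta+2\pi l$, and those projecting to $-\alpha$ have $\beta(y)=2\pi-\theta+2\pi l$, with one of each kind for every $l\ge0$. Hence $\overline{\wt b}$ has the law of $\sum_\alpha S_\alpha\alpha$, where the $S_\alpha$ are independent and
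$$\E S_\alpha=\sum_{l\ge0}\Big[\gamma\Big(\frac{2\pi-\theta+2\pi l}m\Big)-\gamma\Big(\frac{\theta+2\pi l}m\Big)\Big].$$
Here $\gamma$, given by $\E N_\beta=\gamma(\beta(y)/m)$, is decreasing with values in $[0,k]$. It follows that $|\E S_\alpha|\le k$. Also $\E N_\beta^2\le\min(k^2,2m^2/\beta(y)^2)$, so the variance of $S_\alpha$ is at most $Ckm$.

When $k=1$ we have $\gamma(u)=1/(1+e^u)$, and the variance of $N_\beta$ is $-\gamma'(\beta(y)/m)$. Comparison with integrals gives $\E S_\alpha\to\theta/2\pi-1/2$ and $\mathrm{Var}\,S_\alpha\sim m/2\pi$. The summands are bounded, so $\E S_\alpha^4\le Cm^2$. The stated mean and covariance follow from $\sum\alpha=2\bar\rho$ and $\sum\langle\alpha,x\rangle\alpha=nx$, for $x\in H$.

Finally, probabilities decrease along each $i$-string. So at least a quarter of the mass of the string is on elements with $\ve_i\le L/4$. By (\ref{string}), these have $k+(\wt b)_i\ge L/2$. Hence $\E\,\ve_i^p\le2^{p+2}\,\E|k+(\wt b)_i|^p$. As $(\wt b)_i=\langle\bar\alpha_i,\overline{\wt b}\rangle$, the bounds for $\ve_i$ follow.
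\end{proof}

Let $\omega$ be the concatenation of infinitely many independent random elements of $\B(\rho)$. A step $\pi$ satisfies $\pi_i\ge-\ve_i(\pi)$ and $\sum_i\pi_i\le n$, so
\begin{equation}\label{osc}
\E\sup_t|\bar\pi(t)|^4\le Cm^2 .
\end{equation}
For large $m$, the law of large numbers shows that $\omega_i(t)\to\infty$ for all $i$, almost surely. The formulas (\ref{ops}) make sense for such infinite paths, and $f_i$ is always defined. Since $f_i$ is injective and lowers a single step,
\begin{equation}\label{quasi}
\P(f_i\Gamma)=q^{\alpha_i}\P(\Gamma)
\end{equation}
for each measurable set $\Gamma$ of such paths.

The first $N$ steps of $\omega$ determine a dominant path and an element $b_N\in\B(\infty)$. The dominant path is reached by finitely many Pitman transforms, and these are non-anticipating. So the dominant paths for different $N$ are restrictions of a single path $\zeta$. The next lemma is a form of the discrete Pitman theorem; compare \cite{llp,d21}.

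\begin{lem}\label{indep}
Almost surely $b_N$ is eventually constant. Its limit $b$ is a random element of $\B(\infty)$, independent of $\zeta$.
\end{lem}

\begin{proof}
Given $\zeta$ on $[0,N]$, the variable $b_N$ is a random element of $\B(\zeta(N))$. Thus $\P(b_N=b')\le q^{-\wt b'}$, and $(b_N)$ is tight. Apply $e_1^{\max},\ldots,e_n^{\max},e_1^{\max},\ldots$ in turn to the first $N$ steps. The successive exponents are integers which determine $b_N$, and they sum to the height of $-\wt b_N$. Each is a running supremum, hence is non-decreasing in $N$. By tightness their sum is almost surely bounded, so $b_N$ is eventually constant. It follows that $\zeta_i(N)\to\infty$ for all $i$. The conditional law of $b_N$ therefore converges almost surely to the law of a random element of $\B(\infty)$.
\end{proof}

Replacing $\omega$ by $e_i\omega$ or $f_i\omega$ leaves $\zeta$ unchanged and replaces $b$ by $e_ib$ or $f_ib$. Also $\ve_i(b)=-\min\omega_i$. The numbers $\ve_i^*(b)$ control the time after which $\omega$ and $\zeta$ have the same increments.

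\begin{lem}\label{stab}
If $\zeta_i(t)\ge\ve_i^*(b)$ for all $i$ and all $t\ge s$, then $\omega=\zeta+\wt b$ on $[s,\infty)$.
\end{lem}

\begin{proof}
Fix a dominant integral $\lambda$ with $\zeta_i\ge\lambda_i$ on $[s,\infty)$ for all $i$. We prove the conclusion for all $b\in\B(\lambda)$, by induction on height. If $\wt b=0$ then $\omega=\zeta$. Otherwise choose $i$ with $b'=e_ib\ne0$, and let $\omega'=e_i\omega$. By induction, $\omega'=\zeta+\wt b'$ on $[s,\infty)$. As $b'$ is not the last element of its $i$-string in $\B(\lambda)$, (\ref{string}) gives, for $t\ge s$,
$$\omega'_i(t)\ge(\lambda+\wt b')_i\ge1-\ve_i(b')=1+\min\omega_i' .$$
By (\ref{ops}), $\omega=f_i\omega'$ equals $\omega'-\alpha_i$ on $[s,\infty)$.
\end{proof}

\section{A Pitman theorem on the circle}

We keep $y\in A$ fixed and let $\eta(t)=B(t)+ty$. Put $Z^\circ(t)=tX(1/t)$, where $X$ is an $h$-Brownian motion started from $y$. Define the rescaled paths
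$$\eta^{(m)}(t)=m^{-1}\bar\omega(2\pi mt/n),\qquad Z^{(m)}(t)=m^{-1}\bar\zeta(2\pi mt/n).$$
Then $g_i\eta^{(m)}(t)=m^{-1}\omega_i(2\pi mt/n)$ for all $i$, including $i=n$, and likewise for $\zeta$. Thus $e_i^{\max}$ becomes $\PT_i$.

Let $\C$ be the space of continuous paths $x$ in $H$ for which $x(t)/t$ converges as $t\to\infty$, with norm $\sup_t|x(t)|/(1+t)$. The functional
$$I_s(x)=\min_i\inf_{t\ge s}g_ix(t)$$
is continuous at each $x\in\C$ with $\lim x(t)/t\in A$. Almost surely $I_s(Z^\circ)>0$ for all $s>0$. For $0<\sigma<1$ put $k=\lfloor\sigma m\rfloor$ and
$$G=\{\ve_i(b)\le k\text{ for all }i\}=\{I_0(\eta^{(m)})\ge-\sigma\}.$$

Conditionally on $G$, the element $b^*$ is a random element of $\B(k\rho)$. Lemma~\ref{moments}, applied to $b^*$, therefore gives for large $m$
\begin{equation}\label{star}
\P\big(F_0(b)>\delta m\ \text{ or }\ |\overline{\wt b}|>\delta m\ \big|\ G\big)\le C\sigma/\delta^2 .
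\end{equation}

\begin{lem}\label{clt}
As $m\to\infty$, $\eta^{(m)}$ converges in law to $\eta$ in $\C$, and $\P(G)$ has a positive limit. As $m\to\infty$ and then $\sigma\to0$, the law of $\eta^{(m)}$ given $G$ converges to that of $Z^\circ$.
\end{lem}

\begin{proof}
By (\ref{osc}), the probability that the $j$th step has oscillation greater than $\epsilon(m+j)$ for some $j$ is $O(1/m)$, for each $\epsilon>0$. So we may replace the steps by line segments. Lemma~\ref{moments} and the invariance principle then give locally uniform convergence in law. By the H\'ajek--R\'enyi inequality,
$$\limsup_m\P\Big(\sup_{t\ge T}|\eta^{(m)}(t)/t-y|>\epsilon\Big)\le\frac C{\epsilon^2T},$$
so the convergence holds in $\C$. Each $-\inf g_i\eta$ is exponentially distributed, so $\P(I_0(\eta)=-\sigma)=0$. It remains to study $\eta$ on the event $\{I_0(\eta)\ge-\sigma\}$.

Let $x_0\in A$ have all its cyclic spacings equal to $2\pi/n$, and let $t_0=n\sigma/2\pi$. The process
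$$X'(u)=u\big(t_0x_0+\eta(1/u-t_0)\big),\qquad0<u\le1/t_0,$$
is a Brownian bridge from $y$ to $x_0$. The event says that it stays in $\bar A$, and this has positive probability. Conditionally on the event, the law of $X'$ on $[0,u]$ has density
$$Q_{1/t_0-u}(X(u),x_0)\big/Q_{1/t_0}(y,x_0)$$
with respect to that of $X$. This density tends to one as $\sigma\to0$. Since $\bar A$ is bounded and $\eta(t)=(t+t_0)X'(1/(t+t_0))-t_0x_0$, the conditioned $\eta$ converges in law to $Z^\circ$ in $\C$.
\end{proof}

Limit theorems like the next one are due to Defosseux \cite{d16,d21}. For our walks there is a short proof from (\ref{star}).

\begin{prop}\label{dom}
$Z^{(m)}$ converges in law to $Z^\circ$ in $\C$.
\end{prop}

\begin{proof}
By Lemma~\ref{indep}, conditioning on $G$ does not change the law of $Z^{(m)}$. Suppose that $G$ occurs, that $F_0(b)$ and $|\overline{\wt b}|$ are at most $\delta m$, and that $I_\epsilon(\eta^{(m)})>3\delta$. Let $s$ be the last time at which some gap of $Z^{(m)}$ is at most $\delta$. By Lemma~\ref{stab}, $|\eta^{(m)}-Z^{(m)}|\le\delta$ on $[s,\infty)$. So some gap of $\eta^{(m)}$ is at most $3\delta$ at time $s$, and hence $s<\epsilon$. At any time $t$, the gaps of either path are at least $-\sigma$ and sum to $2\pi t$. Both paths are therefore bounded by $C(\epsilon+\sigma)$ on $[0,s]$. By (\ref{star}),
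$$\P\Big(\sup_t|\eta^{(m)}-Z^{(m)}|>\delta+C(\epsilon+\sigma)\ \Big|\ G\Big)\le\frac{C\sigma}{\delta^2}+\P\big(I_\epsilon(\eta^{(m)})\le3\delta\ \big|\ G\big).$$
Let $m\to\infty$, $\sigma\to0$, $\delta\to0$ and $\epsilon\to0$, in that order, and apply Lemma~\ref{clt}.
\end{proof}

The main step is to remove the conditioning from (\ref{star}), at the price of replacing $F_0$ by $F_r$. We use a sign-reversing involution of the kind found in \cite{gz,lit}. It shows that an event which is nearly invariant under the root operators is nearly independent of $G$.

\begin{prop}\label{key}
For every $\delta>0$,
$$\lim_{r\to\infty}\limsup_{m\to\infty}\P(F_r(b)>\delta m)=0 .$$
\end{prop}

\begin{proof}
Fix $\sigma$. Put $\lambda=(k+1)\rho$ and $c_w=q^{\lambda-w\lambda}$ for $w\in W$. Recall that $\rho-w\rho$ is the sum of the positive roots made negative by $w^{-1}$, and that this set of roots determines $w$. So
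$$\sum_wc_w\le\prod_{\beta>0}\big(1+e^{-\sigma\beta(y)}\big)=:K_\sigma<\infty,$$
uniformly in $m$. Give the pairs $(w,\omega)$ the finite measure $c_w\P(d\omega)$. Call a pair {\em bad} if $(w\lambda+\omega(t))_i\le0$ for some $i$ and $t$. A pair fails to be bad exactly when $w=1$ and $\omega\in G$.

For a bad pair, let $\tau$ be the last such time, and let $i$ be the least index with $(w\lambda+\omega(\tau))_i=0$. Put $c=(w\lambda)_i$, which is a non-zero integer. Let $s_i$ be the $i$th simple reflection and define
$$w'=s_iw,\qquad\omega'=\begin{cases}e_i^c\omega&c>0,\\f_i^{-c}\omega&c<0.\end{cases}$$
We have $\omega_i(\tau)=-c$ and $\omega_i>-c$ after $\tau$. So $\omega'$ is defined, and (\ref{ops}) shows in both cases that $\omega'=\omega+c\alpha_i$ on $[\tau,\infty)$. Since $w'\lambda=w\lambda-c\alpha_i$, the paths $w'\lambda+\omega'$ and $w\lambda+\omega$ agree on $[\tau,\infty)$. The new pair is therefore bad, with the same $\tau$ and $i$ and with $c$ replaced by $-c$. Thus $(w,\omega)\mapsto(w',\omega')$ is an involution of the bad pairs. It reverses $\sgn(w)$. It preserves the measure, by (\ref{quasi}) and the relation $c_{w'}=q^{c\alpha_i}c_w$.

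Integrating $\sgn(w)$ gives $\sum_w\sgn(w)c_w=\P(G)$, as in \cite{llp}. Now integrate $\sgn(w){\bf1}_{\Gamma_r}(\omega)$, where $\Gamma_r=\{F_r(b)\le\delta m\}$. The bad pairs with both $\omega$ and $\omega'$ in $\Gamma_r$ cancel. If $\omega\in\Gamma_r$ and $\omega'\notin\Gamma_r$, then $\omega'\in\Gamma_{r+1}\setminus\Gamma_r$ by Lemma~\ref{F}(a). Hence
$$\big|\P(G)\P(\Gamma_r)-\P(G\cap\Gamma_r)\big|\le K_\sigma\,\P(\Gamma_{r+1}\setminus\Gamma_r).$$
The events $\Gamma_r$ increase with $r$. Averaging over $0\le r<R$ and using (\ref{star}), we find
$$\P(\Gamma_R)\ge\P(\Gamma_0\,|\,G)-\frac{K_\sigma}{R\,\P(G)}\ge1-\frac{C\sigma}{\delta^2}-\frac{K_\sigma}{R\,\P(G)} .$$
Let $m\to\infty$, using Lemma~\ref{clt}, then $R\to\infty$, and finally $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $y\in A$. Along a subsequence, $(\eta^{(m)},Z^{(m)})$ converges in law to a pair $(\eta,Z)$, where $Z$ has the law of $Z^\circ$. Let $D_{r,s}$ be the set of pairs of paths $(x,z)$ such that $\PT_{i_l}\cdots\PT_{i_1}x-z$ is constant on $[s,\infty)$ for every $r$-complete word $i_1\cdots i_l$. This set is closed, since Pitman transforms are continuous for locally uniform convergence.

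If $F_r(b)\le\delta m$ and $I_s(Z^{(m)})>\delta$, then $(\eta^{(m)},Z^{(m)})\in D_{r,s}$, by Lemma~\ref{F}(b) and Lemma~\ref{stab}. Therefore
$$\P\big((\eta,Z)\notin D_{r,s}\big)\le\limsup_m\P(F_r(b)>\delta m)+\P(I_s(Z)\le\delta).$$
Let $r\to\infty$ and then $\delta\to0$. By Proposition~\ref{key}, almost surely, for every $s>0$ there is an $r$ with $(\eta,Z)\in D_{r,s}$. Every long enough initial segment of a sequence as in (i) is $r$-complete, so (i) holds. Formula (\ref{Z}) shows that $Z$ is a non-anticipating function of $\eta$, and that this function does not depend on $y$.

By the Cameron--Martin formula, the laws of $\eta$ on $[0,T]$ for different $y$ are equivalent, and they are continuous in $y$ in total variation. Equivalence extends (i) to $y\in\partial A$, with $Z$ defined by (\ref{Z}). Continuity identifies the law of $Z$, because the law of $h$-Brownian motion is continuous in its starting point.

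We now prove (ii). Read the indices of $g$ and $\PT$ modulo $n$, and extend the coordinates of each path by $x_{j+n}(t)=x_j(t)+2\pi t$. Put
$$\xi_k(t)=-\inf_{s\le t}g_k\eta^{k-1}(s),\qquad d_k=g_k\eta^{k-1}+\xi_k\ge0,\qquad u_k=\eta_k^{k-1}.$$
The $k$th transform subtracts $\xi_k$ from coordinate $k$ and adds it to coordinate $k+1$. So $u_{k+1}=u_k+d_k$, and $u_{k+n}=u_k+2\pi t-\xi_k+\xi_{k+n-1}$. With $S_k=d_k+\cdots+d_{k+n-2}-2\pi t$, these relations give
$$S_{k+1}+d_k=S_k+d_{k+n-1}=\xi_{k+n-1}-\xi_k .$$
Given $t$, let $t'\le t$ attain the infimum defining $\xi_{k+n-1}(t)$. Then $d_{k+n-1}(t')=0$. Since $\xi_k$ is non-decreasing,
$$S_{k+1}(t)\le\xi_{k+n-1}(t')-\xi_k(t')=S_k(t').$$
Thus $\sup_{[0,s]}S_k$ is non-increasing in $k$. For all $k$, it follows that on $[0,s]$
$$0\le d_k\le\epsilon(s):=2\pi s+\sup_{[0,s]}S_1 .$$
The same bounds hold for $g_kZ$, and $\epsilon(s)\to0$ as $s\to0$. Finally, $d_k=\frac12(g_k\eta^{k-1}+g_k\eta^k)$, so by (i) the function $d_k-g_kZ$ is constant on $[s,T]$ for large $k$. Hence
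$$\limsup_{k\to\infty}\ \sup_{[0,T]}|d_k-g_kZ|\le\epsilon(s),$$
and (ii) follows on letting $s\to0$.
\end{proof}

When $n=2$, a path in $H$ is determined by either of its gaps. Part (ii) then says that alternating Pitman transforms, followed by one L\'evy transform, converge to $Z$. Up to scaling, this is the statement in \cite{bd}. In that case Bougerol and Defosseux also show that $\xi_k(t)$ tends to an explicit constant. Our proof does not need the asymptotics of $\xi_k$, and we have not determined them for $n\ge3$.

\begin{thebibliography}{99}

\bibitem{bbo} P. Biane, P. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. {\em Duke Math. J.} 130 (2005), 127--167.

\bibitem{bd} P. Bougerol and M. Defosseux. Pitman transforms and Brownian motion in the interval viewed as an affine alcove. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022), 429--472.

\bibitem{bj} P. Bougerol and T. Jeulin. Paths in Weyl chambers and random matrices. {\em Probab. Theory Related Fields} 124 (2002), 517--543.

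\bibitem{bps} B. Budway, S. Pal and M. Shkolnikov. Intertwining diffusions and wave equations. arXiv:1306.0857.

\bibitem{dp} C. De Concini and C. Procesi. {\em Topics in Hyperplane Arrangements, Polytopes and Box-Splines.} Springer, 2011.

\bibitem{d16} M. Defosseux. Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers. {\em Probab. Theory Related Fields} 165 (2016), 649--665.

\bibitem{d21} M. Defosseux. Brownian paths in an alcove and the Littelmann path model. arXiv:2103.15656.

\bibitem{dh} M. Defosseux and C. H\'erent. A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber. arXiv:2211.03439.

\bibitem{df} P. Diaconis and J. A. Fill. Strong stationary times via a new form of duality. {\em Ann. Probab.} 18 (1990), 1483--1522.

\bibitem{dw} A. H. Dooley and N. J. Wildberger. Harmonic analysis and the global exponential map for compact Lie groups. {\em Funct. Anal. Appl.} 27 (1993), 21--27.

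\bibitem{ft} Q. Fran\c cois and P. Tarrago. Positive formula for the product of conjugacy classes on the unitary group. arXiv:2405.06723.

\bibitem{gz} I. Gessel and D. Zeilberger. Random walk in a Weyl chamber. {\em Proc. Amer. Math. Soc.} 115 (1992), 27--31.

\bibitem{gls} V. Guillemin, E. Lerman and S. Sternberg. On the Kostant multiplicity formula. {\em J. Geom. Phys.} 5 (1988), 721--750.

\bibitem{hw} D. Hobson and W. Werner. Non-colliding Brownian motions on the circle. {\em Bull. London Math. Soc.} 28 (1996), 643--650.

\bibitem{k95} M. Kashiwara. On crystal bases. {\em CMS Conf. Proc.} 16 (1995), 155--197.

\bibitem{k96} M. Kashiwara. Similarity of crystal bases. {\em Contemp. Math.} 194 (1996), 177--186.

\bibitem{ks} M. Kashiwara and Y. Saito. Geometric construction of crystal bases. {\em Duke Math. J.} 89 (1997), 9--36.

\bibitem{ku} T. G. Kurtz. Weak and strong solutions of general stochastic models. {\em Electron. Commun. Probab.} 19 (2014), no. 58.

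\bibitem{llp} C. Lecouvey, E. Lesigne and M. Peign\'e. Conditioned random walks from Kac--Moody root systems. {\em Trans. Amer. Math. Soc.} 368 (2016), 3177--3210.

\bibitem{lg} J.-F. Le Gall. Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. {\em S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986 (1983), 15--31.

\bibitem{lit} P. Littelmann. Paths and root operators in representation theory. {\em Ann. of Math.} 142 (1995), 499--525.

\bibitem{mow} A. P. Metcalfe, N. O'Connell and J. Warren. Interlaced processes on the circle. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 1165--1184. arXiv:0804.3142.

\bibitem{oc} N. O'Connell. Stochastic B\"acklund transformations. arXiv:1403.5709.

\bibitem{oy} N. O'Connell and M. Yor. A representation for non-colliding random walks. {\em Electron. Commun. Probab.} 7 (2002), 1--12.

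\bibitem{rp} L. C. G. Rogers and J. W. Pitman. Markov functions. {\em Ann. Probab.} 9 (1981), 573--582.

\bibitem{tr} D. Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. {\em Electron. J. Probab.} 21 (2016), no. 22.

\end{thebibliography}

\end{document}
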